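\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{note}{Note}
\def\Z{{\mathbb Z}}
\def\e{{\bf e}}
\def\one{{\bf 1}}

\begin{document}
\title{An Elementary Proof of the Equivalence of\\
M-Duality and P-Duality\\ for Regular Weight Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short, self-contained proof of Takahashi's theorem that K.~Saito's
duality for regular weight systems agrees with the duality of orbifoldized
Poincar\'e polynomials. The tools are evaluation at roots of unity and
geometric series.
\end{abstract}

\section*{Introduction}
Arnold's strange duality pairs the 14 exceptional unimodal singularities.
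K.~Saito \cite{S2} extended it to a duality of regular weight systems, defined
through characteristic polynomials (M-duality). Takahashi
\cite[Theorem 3.1]{T1} proved that this is the same as mirror symmetry of
Landau--Ginzburg orbifolds at the level of Poincar\'e polynomials (P-duality).

Takahashi's proof, the only one we know, rests on two bodies of work. From
\cite{S2} it takes the classification of the posets $M(W)$ into 14 types, the
positivity of the multiplicity, the description of multiplicity one, and the
list of dual pairs. From \cite{BHe} it takes the mirror identity for the
transposed polynomials of \cite{BHu}. That identity also has proofs by Kreuzer
\cite{Kr} and by Ebeling, Gusein-Zade and Takahashi \cite{EGT}, which use
monomial bases of Milnor algebras.

The proof below uses none of these results. It has three steps.
\begin{enumerate}
\item For every regular weight system, Saito's dual characteristic function
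records the signed dimensions of the twisted sectors. This is one average over
roots of unity.
\item Saito's duality reverses signs of cyclotomic exponents. Together with the
inequalities $a_i\le h/2$, this forces the relevant exponents to be $\pm1$, and
the weights can then be solved for. The five known types come out directly.
\item The twisted sectors are, up to an explicit correction, the lattice points
of a box. The mirror identity becomes a product of three geometric series.
\end{enumerate}

Several ingredients have earlier sources. Formula \eqref{eq:trace} is due to
Milnor and Orlik \cite{MO}. Ebeling and Gusein-Zade \cite{EG} interpreted
Saito's duality as a Fourier transformation. The sign pattern and the five
types in Proposition~\ref{prop:matrix} are Saito's, and our matrices are
instances of Kobayashi's primitive weighted magic squares \cite{Ko}. The
correspondence between lattice points and sectors in Lemma~\ref{lem:mirror} is
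Kreuzer's mirror map. Our contribution is the direct argument connecting them.

Section 1 rewrites P-duality in terms of polynomials in one variable.
Section 2 treats M-duality. There we also state explicitly a convention which
\cite{T1} uses in its list of dual pairs, and without which the theorem would
be false. Section 3 proves the equivalence.

\section{P-Duality and Twisted Sectors}
A {\it weight system} is a tuple $W=(a_1,a_2,a_3;h)$ of positive integers with
$a_i\le h/2$, taken up to the order of the $a_i$. Put
\[
\omega_i:=a_i/h,\qquad \sigma:=\omega_1+\omega_2+\omega_3,\qquad
r_i:=1/\omega_i-1\ge1,
\]
and let $p_i$ be the denominator of $\omega_i$. We write
$\e[x]:=\exp(2\pi\sqrt{-1}x)$, and $\{x\}$ for the fractional part of $x$.
A star marks the data of a second system $W^*$.

\begin{defn}
$W$ is {\it reduced} if $\gcd(a_1,a_2,a_3,h)=1$, that is, if
$h={\rm lcm}(p_1,p_2,p_3)$. It is {\it regular} if
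\[
S_W(t):=\prod_{i=1}^3s_{\omega_i}(t),\qquad\text{where}\quad
s_\omega(t):=\frac{t^\omega-t}{1-t^\omega},
\]
is a polynomial in $t^{1/h}$.
\end{defn}

All weight systems below are reduced and regular. The coefficients of $S_W$ are
then non-negative integers \cite{S1}, so $S_W=\sum_jt^{\gamma_j}$. The numbers
$h(\gamma_j-1)$ are the {\it exponents} of $W$. Their existence is part of the
setting of \cite{T1}, and it is the only fact that we quote.

By comparing orders of vanishing at roots of unity, regularity is equivalent to
\begin{equation}\label{eq:reg}
\#\{i:m\mid a_i\}\le\#\{i:m\mid h-a_i\}\qquad\text{for all }m\ge1.
\end{equation}
For $l\in\Z$ put
\[
I_l:=\{i:p_i\mid l\},\qquad n(l):=|I_l|,\qquad
S_l:=\prod_{i\in I_l}s_{\omega_i}.
\]

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[{\rm(1)}] $S_l$ is a polynomial in $t^{1/h}$. If $I_l=\{i\}$, then
$\omega_i=1/p_i$.
\item[{\rm(2)}] Three rational numbers $\omega_i\in(0,1/2]$ are determined up
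to order by $\prod_is_{\omega_i}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $g=h/\gcd(l,h)$. The conditions $i\in I_l$, $g\mid a_i$ and
$g\mid h-a_i$ are equivalent. So \eqref{eq:reg} for ${\rm lcm}(g,m)$ is
\eqref{eq:reg} for $m$ with $i$ restricted to $I_l$. If $I_l=\{i\}$, this
gives $a_i\mid h-a_i$.

(2) After division by its lowest term, the product is
$\prod_{\omega_i<1/2}(1-t^{1-\omega_i})/(1-t^{\omega_i})$. No binomial occurs
both above and below, and the binomials $1-t^\gamma$ with $\gamma>0$ are
multiplicatively independent.
\end{proof}

Let $G$ be the trivial group or the group $G_0$ of order $h$ generated by
${\rm diag}(\e[\omega_1],\e[\omega_2],\e[\omega_3])$. Vafa's formula
\cite{IV}, \cite{T1} for the {\it orbifoldized Poincar\'e polynomial} reads
\begin{multline*}
\chi(W,G)(y,\bar y):=-\frac1{|G|}\sum_{\alpha,\beta=0}^{|G|-1}\
\prod_{i\notin I_\alpha}(y\bar y)^{\frac12-\omega_i}
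(y/\bar y)^{\frac12-\{\alpha\omega_i\}}\\
\times\prod_{i\in I_\alpha}
\frac{(y\bar y)^{1-\omega_i}-\e[\beta\omega_i]}
{1-\e[\beta\omega_i](y\bar y)^{\omega_i}}.
\end{multline*}
For the trivial group it gives $\chi(W)=(y\bar y)^{-\sigma}S_W(y\bar y)$.

\begin{defn}[\cite{T1}]
$W^*$ is {\it P-dual} to $W$ if
\begin{equation}\label{eq:P}
\chi(W^*)(y,\bar y)=-\bar y^{\,3-2\sigma}\chi(W,G_0)(y,\bar y^{-1}),
\end{equation}
and the same identity holds with $W$ and $W^*$ exchanged.
\end{defn}

Let $\langle S_l\rangle$ be the sum of the terms of $S_l$ with integral
exponent. Define
\[
\nu_l:=(-1)^{n(l)}\langle S_l\rangle(1),\qquad
D(l):=\frac{n(l)}2+\sum_{i=1}^3\{l\omega_i\},\qquad
\Phi_W(t):=\sum_{l=1}^{h-1}\nu_l\,t^{D(l)}.
\]
We call $l$ modulo $h$ a {\it sector}. For $0<l<h$ we have $n(l)\le2$. If
$n(l)>0$, the exponents of $t$ in $S_l$ lie strictly between $0$ and $n(l)$.
Hence
\begin{equation}\label{eq:nu}
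\nu_l=\begin{cases}1&\text{if }n(l)=0,\\ 0&\text{if }n(l)=1,\\
\text{the coefficient of $t$ in }S_l&\text{if }n(l)=2.\end{cases}
\end{equation}

\begin{prop}\label{prop:P}
$W^*$ is P-dual to $W$ if and only if
\[
\nu_0=\nu_0^*=0,\qquad\sigma=\sigma^*,\qquad
\Phi_W=S_{W^*},\qquad\Phi_{W^*}=S_W.
\]
\end{prop}
\begin{proof}
Put $t=y\bar y$ and $u=y/\bar y$. Replacing $\bar y$ by $\bar y^{-1}$ exchanges
$t$ and $u$. Multiply the $i$-th factor of Vafa's formula by
$\bar y^{1-2\omega_i}=(t/u)^{1/2-\omega_i}$ and put $l=-\alpha$. The factor
becomes
\[
t^{\{l\omega_i\}-\omega_i}\quad(i\notin I_l),\qquad
-t^{\frac12-\omega_i}u^{-\frac12}\,
\frac{\e[\beta\omega_i]u^{\omega_i}-u}{1-\e[\beta\omega_i]u^{\omega_i}}
\quad(i\in I_l).
\]
The average over $\beta$ selects the integral powers of $u$ in $S_l(u)$. So the
right side of \eqref{eq:P} is
\[
t^{-\sigma}\sum_{l=0}^{h-1}t^{D(l)}(-u^{-1/2})^{n(l)}\langle S_l\rangle(u).
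\]
For $l\ne0$ the summand is $\nu_lt^{D(l)}$. For $l=0$ it contains only odd
powers of $u^{1/2}$, and it vanishes exactly when $\nu_0=0$, because $S_0=S_W$
has non-negative coefficients. Thus \eqref{eq:P} says that $\nu_0=0$ and
$t^{-\sigma}\Phi_W=t^{-\sigma^*}S_{W^*}$.

Now $D(h-l)=3-D(l)$, $\nu_{h-l}=\nu_l$ and
$s_\omega(t^{-1})=t^{-1}s_\omega(t)$. So $\Phi_W$ and $S_{W^*}$ are both
symmetric about the exponent $3/2$, and the last equality forces
$\sigma=\sigma^*$. The other identity is treated in the same way.
\end{proof}

\section{M-Duality and Exponent Matrices}
The {\it characteristic polynomial} of $W$ is
$\varphi_W(\lambda):=\prod_j(\lambda-\e[\gamma_j])$. For $I\subset\{1,2,3\}$
let $p_I:={\rm lcm}(p_i:i\in I)$, with $p_\emptyset=1$. The numbers $p_I$ form
the poset $M(W)$. We call its elements {\it vertices}, and $n(d)$ the
{\it level} of the vertex $d$. A vertex $d$ equals $p_{I_d}$, so it is
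determined by $I_d$. The only vertices of level $0$ and $3$ are $1$ and $h$.

\begin{lem}\label{lem:MO}
We have $\varphi_W=\prod_d(\lambda^d-1)^{e(d)}$ with integers $e(d)$ which
vanish outside $M(W)$. For all $l\in\Z$,
\begin{align}
\prod_{i\in I_l}(-r_i)&=-\sum_{d\mid l}d\,e(d),\label{eq:trace}\\
\nu_l&=-\sum_{d\mid l}e(d).\label{eq:dual}
\end{align}
\end{lem}
\begin{proof}
At $t^{1/h}=\e[l/h]$ the function $s_{\omega_i}$ has the value $r_i$ if
$i\in I_l$, and $-1$ otherwise. So the $l$-th power sum of the roots of
$\varphi_W$ is
\[
-\prod_{i\in I_l}(-r_i)=-\prod_{i\in I_l}\Bigl(1-\frac1{\omega_i}\Bigr)
=\sum_{d\mid l}d\,e(d),
\]
where we define $d\,e(d):=-\sum_{p_I=d}\prod_{i\in I}(-1/\omega_i)$. The $l$-th
power sum of the roots of $\lambda^d-1$ is $d$ if $d\mid l$, and $0$ otherwise.
Since power sums determine multiplicities, the factorization follows, and the
$e(d)$ are integers by M\"obius inversion.

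Similarly, at $t^{1/h}=\e[b/h]$ the value of $(-1)^{n(l)}S_l$ is
\[
\prod_{i\in I_l\cap I_b}(-r_i)=-\sum_{d\mid l,\ d\mid b}d\,e(d),
\]
by \eqref{eq:trace} for $\gcd(l,b)$. Averaging over $b$ modulo $h$ gives
\eqref{eq:dual}.
\end{proof}

Saito's dual of $\varphi_W$ is defined by the first equality below. The second
equality is \eqref{eq:dual}.
\begin{equation}\label{eq:star}
\varphi_W^*(\lambda):=\prod_{d\mid h}(\lambda^{h/d}-1)^{-e(d)}
=\prod_{l=0}^{h-1}(\lambda-\e[l/h])^{\nu_l}.
\end{equation}

\begin{defn}\label{def:M}
$W^*$ is {\it M-dual} to $W$ if the following conditions hold.
\begin{enumerate}
\item[(M1)] $\varphi_{W^*}=\varphi_W^*$.
\item[(M2)] If exactly two of $p_1,p_2,p_3$ are equal, then $W^*=W$.
\item[(M3)] If $p_1=p_2=p_3$, then there are positive integers $k_i$,
$i\in\Z/3\Z$, such that $h=h^*=k_1k_2k_3+1$ and, after renumbering,
\[
a_i=k_{i+1}k_{i+2}-k_{i+2}+1,\qquad a_i^*=k_{i+1}k_{i+2}-k_{i+1}+1.
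\]
\end{enumerate}
\end{defn}

\begin{note}
Conditions (M1) and (M3) are Definitions 2.3 and 2.4 of \cite{T1}, combined as
in \cite[Section 3]{T2}. Condition (M2) is not written in those definitions.
However, the list of M-dual pairs in \cite{T1}, on which the proof there is
based, takes $W^*=W$ in this case (type III). The condition cannot be dropped.
The systems $(2,10,11;22)$ and $(4,6,11;22)$ of $D_{12}$ and $Z_{12}$ share the
self-dual characteristic polynomial
\[
\frac{(\lambda^{22}-1)(\lambda^2-1)}{(\lambda^{11}-1)(\lambda-1)},
\]
but they are not P-dual to each other, since $23/22=\sigma\ne\sigma^*=21/22$.
Our definition also covers the self-dual systems $(1,k,k;2k)$, $k\ge2$, which
that list omits.
\end{note}

We say that $W$ is of {\it type A} if at least two of the $\omega_i$ are $1/2$.
Since $s_{1/2}=t^{1/2}$, regularity then gives
\begin{equation}\label{eq:A}
(\omega_1,\omega_2,\omega_3)=\Bigl(\frac1p,\frac12,\frac12\Bigr),\qquad
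S_W=\sum_{c=1}^{p-1}t^{1+c/p},\qquad\varphi_W=\frac{\lambda^p-1}{\lambda-1}
\end{equation}
for some integer $p\ge2$.

\begin{lem}\label{lem:sign}
\begin{enumerate}
\item[{\rm(1)}] $e(1)=-1$, and $e(d)=1$ for vertices of level $1$. For vertices
of level $2$ we have $e(d)\le0$, with strict inequality unless $W$ is of
type~A.
\item[{\rm(2)}] If $W$ is not of type A and all roots of $\varphi_W$ are $N$-th
roots of unity, then $h\mid N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply \eqref{eq:trace} with $l=d$. For $d=1$ it gives $e(1)=-1$. If
$I_d=\{i\}$, then $r_i=d-1$ by Lemma~\ref{lem:basic}, so $e(d)=1$. If
$I_d=\{i,j\}$, then
\begin{equation}\label{eq:two}
r_ir_j=1-\Sigma-d\,e(d),
\end{equation}
where $\Sigma$ is the sum of the vertices of level $1$ dividing $d$. Now use
$r_i,r_j\ge1$.

(2) The $N$-th and $h$-th power sums of the roots agree, so
$\prod_{i\notin I_N}(-r_i)=1$. If this product is not empty, it has two
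factors, both with $r_i=1$, and $W$ is of type A.
\end{proof}

We write $\omega$ and $\one$ for the column vectors $(\omega_i)$ and $(1,1,1)$.

\begin{defn}
An {\it exponent matrix} of $W$ is an integral $3\times3$ matrix $E$ with
$E\omega=\one$ and $\det E=h$, whose diagonal entries $k_i$ are at least $2$,
and whose other entries are $0$ except for at most one $1$ in each row and in
each column.
\end{defn}

Up to renumbering, such a matrix has one of five shapes:
\[
{\rm I}:\begin{pmatrix}k_1&0&0\\0&k_2&0\\0&0&k_3\end{pmatrix},\quad
{\rm II}:\begin{pmatrix}k_1&0&0\\1&k_2&0\\0&0&k_3\end{pmatrix},\quad
{\rm III}:\begin{pmatrix}k_1&1&0\\1&k_2&0\\0&0&k_3\end{pmatrix},
\]
\[
{\rm IV}:\begin{pmatrix}k_1&0&0\\1&k_2&0\\0&1&k_3\end{pmatrix},\quad
{\rm V}:\begin{pmatrix}k_1&1&0\\0&k_2&1\\1&0&k_3\end{pmatrix}.
\]
For shape V, the formulas in (M3) say exactly that $\det E=h=h^*$,
$E\omega=\one$ and $E^T\omega^*=\one$.

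\begin{prop}\label{prop:matrix}
Suppose that $W$ is not of type A and that {\rm(M1)} holds. Then
$\nu_0=\nu_0^*=0$, and $W$ has an exponent matrix $E$ with the following
properties. If $p_1=p_2=p_3$, it has shape {\rm V}. If exactly two $p_i$ are
equal, it has shape {\rm III}. If the $p_i$ are distinct, then $E^T$ is an
exponent matrix of $W^*$, suitably numbered.
\end{prop}
\begin{proof}
{\it Signs.} Condition (M1) says that $e^*(h/d)=-e(d)$ for $d\mid h$, and that
$e^*$ vanishes elsewhere. The sums $\sum e(d)=-\nu_0$ and
$\sum e^*(d)=-\nu_0^*$ are therefore opposite. They are the multiplicities of
the root $1$ in two polynomials, so both vanish.

Also $e(h)=-e^*(1)=1$ and $e^*(h)=-e(1)=1$, whence $h\mid h^*$. If $d$ is a
vertex of level $2$, then $e^*(h/d)>0$ and $h/d<h^*$. By Lemma~\ref{lem:sign},
$h/d$ has level $1$ in $M(W^*)$, so $e(d)=-1$. Thus
\[
e(d)=(-1)^{n(d)+1}\qquad\text{for all }d\in M(W).
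\]
As $\sum e(d)=0$, the levels $1$ and $2$ contain the same number $\kappa$ of
vertices.

\smallskip
{\it The case $\kappa>0$.} Let $d$ be a vertex of level $2$, say with
$I_d=\{1,2\}$. By \eqref{eq:two}, $r_1r_2=1-\Sigma+d$. Each of $p_1,p_2$ has
level $1$ or equals $d$, so up to order there are three possibilities.
\begin{enumerate}
\item[(a)] Both have level $1$. Then $(p_1-1)(p_2-1)=1-p_1-p_2+d$, so
$d=p_1p_2$. Put $(k_1,k_2)=(p_1,p_2)$.
\item[(b)] $p_1$ has level $1$ and $p_2=d$. Then $(p_1-1)r_2=1-p_1+d$, so
$\omega_2=(p_1-1)/d$. Put $(k_1,k_2)=(p_1,d/p_1)$.
\item[(c)] $p_1=p_2=d$. Write $\omega_i=q_i/d$. Then $r_1r_2=1+d$ gives
$d=q_1q_2+q_1+q_2$. Put $(k_1,k_2)=(q_2+1,q_1+1)$.
\end{enumerate}
In these cases the upper left $2\times2$ block of shape I, II, III respectively
has determinant $d$ and sends $(\omega_1,\omega_2)$ to $(1,1)$.

Suppose that $d$ can be chosen so that some vertex of level $1$ does not divide
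it. That vertex is $p_3$. Any other vertex $d'$ of level $2$ has
$I_{d'}=\{i,3\}$ with $i\le2$. Here $p_i$ divides both $d$ and $d'$, so it has
level $1$, and $d'=p_ip_3$ by (a). There are $\kappa-1$ such $d'$, and
$\kappa-1$ vertices of level $1$ among $p_1,p_2$. Hence the $d'$ add up to
$\Sigma p_3$, and \eqref{eq:trace} for $l=h$ reads
\[
(1-\Sigma+d)(p_3-1)=-1+(\Sigma+p_3)-(d+\Sigma p_3)+h.
\]
So $h=dp_3$. With $k_3=p_3$ we get an exponent matrix of shape I, II or III.

Otherwise every vertex of level $1$ divides every vertex of level $2$. Two
vertices of level $1$ divide only one of level $2$, so $\kappa=1$. We are then
in case (b), with $M(W)=\{1,p_1,d,h\}$ and $p_3=h$. Now \eqref{eq:trace} reads
$(1-p_1+d)r_3=h-(1-p_1+d)$. So $\omega_3=(1-p_1+d)/h$, that is,
$\omega_2+(h/d)\omega_3=1$. With $k_3=h/d$ we get shape IV.

Exactly two $p_i$ are equal in shape III, and they are distinct in shapes I, II
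and IV.

\smallskip
{\it The case $\kappa=0$.} All $p_i$ equal $h$, so the $a_i$ are prime to $h$,
and $r_1r_2r_3=h-1$ by \eqref{eq:trace}. No $a_j$ equals $1$, for otherwise
$r_j=h-1$ and the other two $r_i$ equal $1$. An integer $m>1$ dividing $a_i$
does not divide $h-a_i$. Hence \eqref{eq:reg} shows that the $a_i$ are pairwise
coprime, and that $a_i\mid h-a_{\tau(i)}$ for some $\tau(i)\ne i$.

If an index $j$ were not a value of $\tau$, then $a_1a_2a_3$ would divide
$\prod_{i\ne j}(h-a_i)$. So $h-a_j$ would divide $r_1r_2r_3=h-1$, which is
impossible as $h/2\le h-a_j<h-1$. Thus $\tau$ is a $3$-cycle, say
$k_ia_i+a_{i+1}=h$. Then $k_1k_2k_3=r_1r_2r_3=h-1$. Moreover $k_i\ge2$, since
$k_i=1$ would give $\omega_i=\omega_{i+1}=1/2$. This is shape V.

\smallskip
{\it The transpose.} Let the $p_i$ be distinct. Then $h=k_1k_2k_3$, and we have
found the following vertices.
\[
\begin{array}{c|l|l}
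\text{shape}&\text{level }1&\text{level }2\\\hline
{\rm I}&k_1,\ k_2,\ k_3&k_1k_2,\ k_1k_3,\ k_2k_3\\
{\rm II}&k_1,\ k_3&k_1k_2,\ k_1k_3\\
{\rm IV}&k_1&k_1k_2
\end{array}
\]
Since $e^*$ is non-zero at four or more points, $W^*$ is not of type A. By
Lemma~\ref{lem:sign}(2), $h^*\mid h$, so $h^*=h$. Therefore (M1) is symmetric
in $W$ and $W^*$, and the argument above gives an exponent matrix of $W^*$.

The map $d\mapsto h/d$ is a bijection $M(W)\to M(W^*)$ which reverses
divisibility. By the signs of $e$ and $e^*$, it exchanges the levels $1$ and
$2$. The shape was determined by $\kappa$ and, for $\kappa=1$, by whether the
vertex of level $1$ divides that of level $2$. So both matrices have the same
shape. By the table, the diagonal for $W^*$ is $(k_1,k_2,k_3)$ up to order in
shape I, $(k_2,k_1,k_3)$ in shape II, and $(k_3,k_2,k_1)$ in shape IV. In each
case the matrix is $E^T$ after renumbering.
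\end{proof}

\section{Equivalence of M-Duality and P-Duality}
\begin{thm}[Takahashi]\label{thm:main}
For reduced regular weight systems $W$ and $W^*$, the system $W^*$ is P-dual to
$W$ exactly when it is M-dual to $W$.
\end{thm}

It remains to compute $\Phi_W$ from an exponent matrix.

\begin{lem}\label{lem:mirror}
Let $E$ be an exponent matrix of $W$, and define $\omega'$ by
$E^T\omega'=\one$. Then $0<\omega_i'\le1/2$ and
$\Phi_W=\prod_is_{\omega_i'}$.
\end{lem}
\begin{proof}
The solution of $E\theta=m$ is the fixed point of the map
\begin{equation}\label{eq:contr}
\theta\longmapsto
\Bigl(\frac{m_i-\sum_{j\ne i}E_{ij}\theta_j}{k_i}\Bigr)_{i=1,2,3},
\end{equation}
which is a contraction in the maximum norm. For $E^T$ and $m=\one$ this map
sends $[0,1/2]^3$ into $(0,1/2]^3$. This proves the first claim.

The group $E^{-1}\Z^3/\Z^3$ has order $h$, so it is generated by $\omega$.
Hence $\theta_i=\{l\omega_i\}$ identifies the sectors with the points
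$\theta\in[0,1)^3$ such that $m=E\theta$ is integral. Put $x_i=t^{\omega_i'}$.
Then $t^{\theta_1+\theta_2+\theta_3}=x_1^{m_1}x_2^{m_2}x_3^{m_3}=:x^m$. In
shapes II, III and IV we have $\omega_3'=1/k_3$, and we put
\[
R:=\sum_{c=1}^{k_3-1}t^{1+c/k_3}=t\,\frac{x_3-t}{1-x_3}.
\]
By \eqref{eq:nu} there are two kinds of sectors to consider.

\smallskip
{\it Sectors with $I_l=\{i,j\}$.} If $a\in I_l$ and $E_{ab}=1$, then
$b\in I_l$, because $k_a\omega_a+\omega_b=1$. So the rows $i$ and $j$ of $E$
are supported in $\{i,j\}$. Expanding $S_l$ as a power series, we see that
$\nu_l$ counts the integral row vectors $v$ supported in $\{i,j\}$ with
$v_i,v_j>0$ and $v\omega=1$.

For such $v$ the vector $w=vE^{-1}$ is integral, since $\omega$ and $\Z^3$
generate $E^{-1}\Z^3$. The third column of $v=wE$ (the one outside $\{i,j\}$)
shows that $w$ is supported in $\{i,j\}$, and $w_i+w_j=v\omega=1$. If $w_j<0$,
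then $v_j=k_jw_j+E_{ij}(1-w_j)\le1+w_j\le0$, which is excluded. The same holds
for $w_i$. So $v$ is row $i$ or row $j$ of $E$, and
\[
\nu_l=E_{ij}+E_{ji}.
\]
This is non-zero only for $I_l=\{1,2\}$ in shapes II, III and IV. Those sectors
are the points $\theta=(0,0,c/k_3)$ with $0<c<k_3$. They contribute $R$ to
$\Phi_W$ in shapes II and IV, and $2R$ in shape III.

\smallskip
{\it Sectors with $I_l=\emptyset$.} These are the points $\theta\in(0,1)^3$.
The corresponding $m$ lie in the box
\[
B:=\{m\in\Z^3:0<m_i<\rho_i\},\qquad\rho_i:=\sum_jE_{ij}.
\]
Conversely, for $m\in B$ the map \eqref{eq:contr} preserves $[0,1]^3$, so
$\theta=E^{-1}m$ lies in this cube. If $\theta_i\in\{0,1\}$, then
$0<m_i<\rho_i$ forces $E_{ij}=1$ and $\theta_j=1-\theta_i$ for some $j\ne i$.
Repeating this step leads to a cycle of even length. So boundary points occur
only in shape III. There they are $(0,1,c/k_3)$ and $(1,0,c/k_3)$ with
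$0<c<k_3$, and their terms $x^m$ add up to $2R$.

\smallskip
{\it Summation.} We have shown that $\Phi_W$ equals
\[
Q:=\sum_{m\in B}x^m=\prod_{j=1}^3\frac{x_j(1-x_j^{\rho_j-1})}{1-x_j}
\]
in shapes I, III and V, and equals $Q+R$ in shapes II and IV. The columns of
$E$ give the relations $\prod_ix_i^{E_{ij}}=t$.

In shapes I, III and V, the matrix $E-{\rm diag}(\rho_j-1)$ is a permutation
matrix. So $x_j^{\rho_j-1}=t/x_{\pi(j)}$ for a permutation $\pi$, and
$Q=\prod_j(x_j-t)/(1-x_j)$, as required.

In shapes II and IV put $\delta=E_{32}\in\{0,1\}$. The relations are
$x_1^{k_1}x_2=x_2^{k_2}x_3^\delta=x_3^{k_3}=t$, so the numerator of $Q$ is
\[
(x_1-t/x_2)\cdot x_2(1-t/x_3^\delta)\cdot(x_3-tx_3^\delta)
=(x_1x_2-t)(1-t)(x_3-t).
\]
Since $(x_1x_2-t)(1-t)+t(1-x_1)(1-x_2)=(x_1-t)(x_2-t)$, we get
$Q+R=\prod_j(x_j-t)/(1-x_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Proposition~\ref{prop:P} as the criterion for P-duality.

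\smallskip
{\it Type A.} Let $W$ be as in \eqref{eq:A}. By \eqref{eq:dual}, $\nu_l=0$ if
$p\mid l$. Otherwise $\nu_l=1$ and $D(l)=1+\{l/p\}$. So $\Phi_W=(h/p)S_W$.

If $p$ is odd, then $h=2p$. There is no P-dual, since the lowest coefficient of
$S_{W^*}$ is $1$. There is no M-dual, since (M2) requires $W^*=W$, while
$\varphi_W^*\ne\varphi_W$. If $p$ is even, then $h=p$, $\Phi_W=S_W$ and
$\varphi_W^*=\varphi_W$. Both dualities then hold exactly for $W^*=W$. This
follows from Lemma~\ref{lem:basic}(2) on one side, and from (M2), or (M3) when
$p=2$, on the other.

From now on $W$ is not of type A.

\smallskip
{\it M-duality implies P-duality.} By Proposition~\ref{prop:matrix},
$\nu_0=\nu_0^*=0$. Moreover $W$ has an exponent matrix $E$ such that $E^T$ is
an exponent matrix of $W^*$. For distinct $p_i$ this is part of that
proposition. If exactly two are equal, it follows from (M2), as shape III is
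symmetric. If all are equal, it follows from (M3), where $k_i\ge2$ because $W$
is not of type A.

Lemma~\ref{lem:mirror}, applied to $E$ and to $E^T$, gives $\Phi_W=S_{W^*}$ and
$\Phi_{W^*}=S_W$. Finally $\sigma^*=(\omega^*)^TE\omega=\sigma$.

\smallskip
{\it P-duality implies M-duality.} By \eqref{eq:nu}, a sector $l\ne0$ with
$\nu_l\ne0$ has $n(l)$ even, so $D(l)\equiv l\sigma$ modulo $\Z$. The same
holds for $W^*$. Since $S_W=\Phi_{W^*}$ and $\sigma=\sigma^*$, all roots of
$\varphi_W$ are powers of $\e[\sigma]$. By Lemma~\ref{lem:sign}(2), $\sigma$
has denominator $h$. By \eqref{eq:dual}, $\nu_l$ depends only on $\gcd(l,h)$.
So $S_{W^*}=\Phi_W$, $\nu_0=0$ and \eqref{eq:star} give
\[
\varphi_{W^*}=\prod_{l=0}^{h-1}(\lambda-\e[l\sigma])^{\nu_l}
=\prod_{l=0}^{h-1}(\lambda-\e[l/h])^{\nu_l}=\varphi_W^*.
\]
This is (M1).

Take $E$ from Proposition~\ref{prop:matrix}. By Lemma~\ref{lem:mirror},
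$S_{W^*}=\Phi_W=\prod_is_{\omega_i'}$, so $\omega^*=\omega'$ up to order by
Lemma~\ref{lem:basic}(2). If exactly two $p_i$ are equal, then $E=E^T$, and
(M2) follows. If all are equal, then $E$ has shape V. Here $h^*\mid h$ because
$\det E^T=h$, and $h\mid h^*$ because $\sigma^*=\sigma$ has denominator $h$. So
$h^*=h$, and (M3) follows.
\end{proof}

\begin{rem}
The rows of the shapes I--V are the monomials of the five polynomials in
\cite{T1}, up to renumbering. For example, the system $(10,4,15;30)$ of
$E_{13}$ has shape II with $(k_1,k_2,k_3)=(3,5,2)$. Transposition gives the
system $(8,6,15;30)$ of $Z_{11}$. Its eleven exponents come from the
$2\cdot5\cdot1$ points of the box $B$ and the sector $l=15$.
\end{rem}

\end{document}
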